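\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\TV}{\mathrm{TV}^{(r)}}
\newcommand{\Dr}{D^{(r)}}
\newcommand{\f}{\underline{f}}

\title{A Short Proof of the Risk Bounds for Quantile Trend Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madrid Padilla and Chatterjee showed that constrained and penalized quantile trend filtering attain, up to log factors, the minimax rate for signals of bounded variation and the parametric rate for discrete splines, without moment assumptions on the errors. We derive all four of these bounds from a single inequality, which we prove from first principles. Slicing the quantile loss along the level sets of the estimation error reduces the probabilistic part to a gambler's ruin estimate. The rest consists of two elementary inequalities for finite differences. No entropy bounds, Gaussian widths, symmetrization, contraction or localization are needed. The argument also removes the extra log factors from the penalized bounds, and extends the penalized fast rate from orders $r\le 4$ to every order.
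\vskip 5mm
\noindent\textbf{Keywords}: Total variation, nonparametric quantile regression, level sets, gambler's ruin.
\end{abstract}

\section{Introduction}

\subsection{Introduction}

We observe independent random variables $y_1,\dots,y_n$ and wish to estimate the vector $\theta^*\in\R^n$ of their $\tau$-quantiles, where $\tau\in(0,1)$ is fixed. Write $(D\theta)_j=\theta_{j+1}-\theta_j$, and let $\Dr$ be the $r$th iterate of $D$. The total variation of order $r\ge1$ is
\[
\TV(\theta)=n^{r-1}\|\Dr\theta\|_1 .
\]
With $\rho_\tau(x)=\max\{\tau x,(\tau-1)x\}$, the constrained (CQTF) and penalized (PQTF) quantile trend filtering estimators are any minimizers
\[
\hat\theta^{(r)}_V\in\underset{\TV(\theta)\le V}{\arg\min}\ \sum_{i=1}^n\rho_\tau(y_i-\theta_i),
\qquad
\hat\theta^{(r)}_\lambda\in\underset{\theta\in\R^n}{\arg\min}\ \Big\{\sum_{i=1}^n\rho_\tau(y_i-\theta_i)+\lambda\,\TV(\theta)\Big\}.
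\]
Their error is measured in the Huber type loss
\[
\Delta_n^2(\delta)=\frac1n\Delta^2(\delta),\qquad \Delta^2(\delta)=\sum_{i=1}^n\min\{|\delta_i|,\delta_i^2\}.
\]

The main result of \citet{MPC}, henceforth MPC, is that both estimators attain the \textit{slow rate} $n^{-2r/(2r+1)}$ when $\TV(\theta^*)$ is bounded, and the \textit{fast rate} $(s+1)/n$ when $\Dr\theta^*$ has $s$ suitably spaced nonzero entries, in each case up to log factors. These are their Theorems 1--4. The purpose of this paper is to give one short proof of all four. Numbering and comments refer to the arXiv version of MPC.

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$ and $a\wedge b=\min\{a,b\}$. An interval of $[n]$ is a set of consecutive integers. The \textit{knots} of $\theta^*$ are the elements of $S=\{j:(\Dr\theta^*)_j\ne0\}$, and the sign of a knot $j$ is $\eta_j=\mathrm{sign}(\Dr\theta^*)_j$. We write $d_i$ for the distance from $i$ to $S$, with $d_i=\infty$ if $S$ is empty. We also put $s=|S|$, $V^*=\TV(\theta^*)$ and
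\[
\alpha=r-\tfrac12,\qquad v^*=\|\Dr\theta^*\|_1=\frac{V^*}{n^{r-1}},\qquad \mu=\lambda n^{r-1},\qquad k=s+1,\qquad R=k\log\frac{en}{k}.
\]
Thus the penalty is $\mu\|\Dr\theta\|_1$, and $1\le k\le R\le n$.

A probability level $\epsilon\in(0,1)$ is fixed throughout. The symbol $C_r$ denotes a positive constant that depends only on $r$. The constants $C$, $K$ and $n_0$ may also depend on $\epsilon$ and on the constants $L,\f,c$ of Section~\ref{sec:assumption}. The values of $C_r$ and $C$ may change from line to line.

\subsection{Summary of Our Results}

Theorems~\ref{thm1}--\ref{thm4} below imply the theorems of MPC with the same numbers, as we check in the remark following each. A few points in the original statements need to be read with care, and we record them in Appendix~\ref{sec:reading}.

MPC bound a localized empirical process by symmetrization and contraction, and then pass from $\Delta$ to the Euclidean norm. This lets them invoke three results from least squares theory: the entropy and tangent cone bounds of \citet{GLCS}, a bound of \citet{WSST}, and the interpolating vectors of \citet{OvdG}. Each penalized bound also needs a preliminary argument that confines the estimator to a restricted set.

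We replace all of this by a lower bound on the empirical loss that holds on the whole of $\R^n$ (Proposition~\ref{prop2}). Each theorem follows by substituting the estimator and choosing two length scales. The proof has three lemmas. From outside it uses only Markov's inequality, optional stopping at a bounded stopping time, and the lemma of \citet{Hoeffding}: if $X$ takes values in an interval of length one, then $Ee^{\beta X}\le \exp(\beta EX+\beta^2/8)$.

The penalized bounds come out stronger. The slow rate holds without a log factor. The fast rate holds for every $r$, and with a suitable $\lambda$ it is $R/n$ in place of $(R/n)\log n\log(s+1)$.

\subsection{Some Related Literature}

Trend filtering is due to \citet{Steidl} and \citet{Kim}, and its quantile version to \citet{LiZhu} for $r=1$ and \citet{Brantley} in general. For least squares, slow rates go back to \citet{MvdG} and \citet{Tib}. \citet{GLCS} proved the constrained fast rate for all $r$. Their penalized bound for $r\ge2$ has an additional term $k^{2r}/n$, which \citet{OvdG} removed for $r\le4$ at the price of a factor $\log n$. \citet{Cha} obtains fast rates of every order for a different estimator, and notes that for penalized trend filtering they were known only for $r\le4$. \citet{ZRM} extend the constrained quantile slow rate to additive models.

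For $r=1$ there is a second approach, which avoids empirical process theory. \citet{ZC} and \citet{GC} obtain pointwise bounds for the quantile fused lasso by counting observations in intervals, and \citet{CG} use level sets to characterize the estimator on any graph. Level sets also feature in the two dimensional analysis of \citet{Zhang}. These works are the closest to ours in spirit, but they concern the first order penalty. We slice only the loss, and never the optimization problem, so the order of the penalty is not restricted.

Several ingredients are borrowed. Slicing an $\ell_1$ loss and a total variation into level sets is standard in image processing; see \citet{CE}. Weighting the $r$th differences by $d_j^{\,r-1/2}$, and testing against a vector that interpolates the signs of the knots, are ideas of \citet{OvdG}, who build on \citet{DHL}. For $r=1$, \citet{vdG} combined such weights with entropy bounds to remove the extra logarithm in logistic regression. Lemma~\ref{lem:walk} joins the classical exponential bound for gambler's ruin to a deletion argument familiar from proofs of the maximal ergodic theorem. Lemma~\ref{lem:interp} is a discrete weighted inequality of Landau--Kolmogorov or Gagliardo--Nirenberg type. To our knowledge, the new steps are the integration of the ruin estimate over levels, and the replacement of one carefully shaped interpolating vector by crude ones at all scales.

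\section{Main Results}

\subsection{Assumption}\label{sec:assumption}

Let $F_i$ be the distribution function of $y_i$. As in MPC, the only distributional requirement besides independence is linear growth of $F_i$ near the quantile.

\medskip\noindent\textbf{Assumption A.} There are constants $L,\f>0$ such that, for all $i\in[n]$ and $0<z\le L$,
\[
F_i(\theta_i^*+z)\ge\tau+\f z,\qquad F_i(\theta_i^*-z)\le\tau-\f z .
\]

The fast rates also require the \textit{minimum length condition} of \citet{GLCS}: for some constant $c\in(0,1]$,
\begin{equation}\label{eq:minlen}
\text{each knot is at distance at least $cn/k$ from $1$, from $n-r$, and from all knots of the opposite sign.}
\end{equation}
Knots of the same sign may be arbitrarily close.

In all four theorems $r\ge1$ is arbitrary, Assumption A is in force, and $n\ge n_0$. The finitely many smaller values of $n$ affect only the constant in an $O_{\pr}$ statement.

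\subsection{Results for CQTF Estimator}

We begin with the slow rate.

\begin{theorem}\label{thm1}
If $V\ge V^*$, then with probability at least $1-\epsilon$,
\[
\Delta_n^2(\hat\theta_V^{(r)}-\theta^*)\le C\Big\{n^{-2r/(2r+1)}V^{2/(2r+1)}+\frac{V(\log n)^{2r-1}}{n^r}+\frac1n\Big\}.
\]
\end{theorem}

\begin{remark}
The rate in Theorem 1 of MPC is
\[
n^{-2r/(2r+1)}V^{2/(2r+1)}\max\big\{1,(V/n^{r-1})^{(2r-1)/(2r+1)}\big\}.
\]
It is at least our first term. It is also at least $Vn^{1-r}n^{-2/(2r+1)}$, which dominates our second term. It dominates $1/n$ when $V\ge n^{-1/2}$, and for smaller $V$ the term $1/n$ cannot be omitted (Appendix~\ref{sec:reading}).
\end{remark}

Next is the fast rate.

\begin{theorem}\label{thm2}
If \eqref{eq:minlen} holds, then with probability at least $1-\epsilon$,
\[
\Delta_n^2(\hat\theta_{V^*}^{(r)}-\theta^*)\le \frac Cn\big\{R+v^*\log^{2r-1}(eR)\big\}.
\]
\end{theorem}

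\begin{remark}
Since $\log^{2r-1}(eR)\le C_rR$, this implies the rate $\max\{V^*/n^{r-1},1\}R/n$ in Theorem 2 of MPC.
\end{remark}

\subsection{Results for PQTF Estimator}

\begin{theorem}\label{thm3}
If $\lambda\ge n^{1/(2r+1)}$, then with probability at least $1-\epsilon$,
\[
\Delta_n^2(\hat\theta_\lambda^{(r)}-\theta^*)\le C\Big\{\frac{\lambda V^*}{n}+n^{-2r/(2r+1)}\Big\}.
\]
\end{theorem}

\begin{remark}
Let $V^*=O(1)$. Taking $\lambda=c'(n\log n)^{1/(2r+1)}$ for a constant $c'$ gives the rate $n^{-2r/(2r+1)}(\log n)^{1/(2r+1)}$ in Theorem 3 of MPC. Taking $\lambda=n^{1/(2r+1)}$ gives the minimax rate itself.
\end{remark}

\begin{theorem}\label{thm4}
Suppose that \eqref{eq:minlen} holds, that $n/k\ge C\log^2(eR)$, and that $\mu=\kappa(n/k)^{r-1/2}$ with $\kappa\ge C$. Then with probability at least $1-\epsilon$,
\[
\Delta_n^2(\hat\theta_\lambda^{(r)}-\theta^*)\le \frac Cn\big\{R+v^*\log^{2r-1}(eR)+\Gamma\big\},
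\]
where $\Gamma=\mu v^*$. If also $\kappa\le C^{-1}(n/k)^{1/2}$, the same bound holds with $\Gamma=\kappa^2k$.
\end{theorem}

\begin{remark}
Theorem 4 of MPC assumes \eqref{eq:minlen}, $r\le4$, $V^*=O(1)$ and $(R/n)\log n\log k=O(1)$. Implicitly $s\ge1$, since its tuning parameter is
\[
\mu=c'\max\Big\{\frac{k\log n\,\log k\,\log(n/k)}{v^*},\ (n/k)^{r-1/2}(\log n)^{1/2}\Big\}.
\]
It asserts the rate $(R/n)\log n\log k$. To deduce this, note that the assumptions force $n/k\to\infty$, and hence $\log n\log k=o(n/k)$. It follows that $\log^2(eR)=o(n/k)$. Also $\kappa\ge c'(\log n)^{1/2}$, so our theorem applies for large $n$. If the first entry attains the maximum, then $\mu v^*\le c'R\log n\log k$. Otherwise $\kappa=c'(\log n)^{1/2}=o\{(n/k)^{1/2}\}$, and $\kappa^2k=O(R\log n)$. Both cases give the asserted rate, now for every $r$. Choosing $\kappa$ to be a large constant improves the rate to $R/n$.
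\end{remark}

\section{Proof Ideas}

\subsection{General Ideas}

For a candidate error $\delta=\theta-\theta^*$, define the increase in the loss and the increase in the variation by
\[
\hat M(\delta)=\sum_{i=1}^n\{\rho_\tau(y_i-\theta_i^*-\delta_i)-\rho_\tau(y_i-\theta_i^*)\},
\qquad
P(\delta)=\|\Dr(\theta^*+\delta)\|_1-v^* .
\]
Given local bandwidths $h_1,\dots,h_n>0$, let
\[
\|\delta\|_h=\sum_{i=1}^n h_i^{-1/2}|\delta_i|+\sum_{j=1}^{n-r}h_j^{\alpha}\,|(\Dr\delta)_j| .
\]
Finally, put $c_0=\f\,(L\wedge1)/4$. All the probability in this paper goes into the next result.

\begin{proposition}\label{prop1}
Let $h_1,\dots,h_n\in[2r,n]$ be deterministic with $|h_{i+1}-h_i|\le1$, and let $N\ge\sum_i1/h_i$. Suppose that Assumption A holds and that $\min_ih_i\ge K\log^2(eN)$, where $K$ is a large enough constant. Then with probability at least $1-\epsilon$,
\[
c_0\Delta^2(\delta)\le\hat M(\delta)+C_r\|\delta\|_h+CN\qquad\text{for all }\delta\in\R^n .
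\]
\end{proposition}

Here is the idea. The quantity $\hat M(\delta)$ is an integral over levels $z>0$ of sums of independent Bernoulli type variables over the sets $\{i:\pm\delta_i>z\}$. On each interval of such a set we see a random walk with drift of order $z$ in our favour. We allow this walk to move a distance $h_i^{1/2}$ against us. Summed over intervals and levels, these allowances form a weighted \textit{first order} variation of $\delta$, which interpolation bounds by $\|\delta\|_h$. Any excess is charged to the indices $i$ from which the walk gains more than $h_i^{1/2}$ before returning to zero. By gambler's ruin, the probability of this event integrates over $z$ to $O(1/h_i)$, which explains the term $N$.

\subsection{Theorems \ref{thm1}--\ref{thm4}}

It remains to compare $\|\delta\|_h$ with $P(\delta)$. Away from the knots, $\Dr\delta$ is paid for by $P(\delta)$, so we can afford a large bandwidth $m$. Near the knots it is not, and we let the bandwidth shrink to a smaller value $m_0$. Say that $\theta^*$ is \textit{$m$-separated} if each knot is at distance greater than $m$ from $1$, from $n-r$, and from all knots of the opposite sign.

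\begin{proposition}\label{prop2}
There are constants $K$ and $C_1\ge1$ with the following property. Suppose that Assumption A holds, and that real numbers $m_0,m,N$ satisfy
\[
K\log^2(eN)\le m_0\le m\le n,\qquad N\ge\sum_{i=1}^n\frac1{h_i},\qquad\text{where } h_i=\max\{m_0,d_i\wedge m\}.
\]
Suppose also that either $m_0=m$ or $\theta^*$ is $m$-separated. Then with probability at least $1-\epsilon$,
\begin{equation}\label{eq:master}
\frac{c_0}2\Delta^2(\delta)\le\hat M(\delta)+C_1m^\alpha P(\delta)+C(m_0^\alpha v^*+N)\qquad\text{for all }\delta\in\R^n .
\end{equation}
The constant $C_1$ depends only on $r$.
\end{proposition}

The slow rates are the case $m_0=m$, $N=n/m$. The fast rates are the case $m\asymp n/k$, $N\asymp R$, $m_0\asymp\log^2(eR)$. Complete proofs are in Appendices~\ref{sec:A}--\ref{sec:C}.

\section{Discussion}

Heavy tails cause no difficulty in this argument because the data enter only through the indicators $1\{y_i\le\theta_i^*\pm z\}$ with $z\le L$. Monotonicity takes care of all higher levels at once. This is why no preliminary bound on the estimator is needed.

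The argument relies on level sets being unions of intervals. It does not address the further results of MPC on general convex constraints, multivariate total variation denoising and the quantile lasso. Like MPC, we obtain bounds in probability, with tuning parameters that depend on $V^*$ or $s$ for the fast rates. We have not tried to optimize the dependence on $\epsilon$.

\appendix

\section{Proof of Proposition \ref{prop1}}\label{sec:A}

\subsection{Lemmas Required for Proof of Proposition \ref{prop1}}

\begin{lemma}[Random walk]\label{lem:walk}
Let $\beta,w_1,\dots,w_n>0$. Let $X_1,\dots,X_n$ be independent, each taking values in a subinterval of $[-1,1]$ of length one, with $EX_i\le-\beta/8$. There is a random set $B\subset[n]$ such that $\pr(i\in B)\le w_i^{-1}e^{-\beta w_i/2}$ for all $i$, and
\begin{equation}\label{eq:walk}
\sum_{i\in I}X_i\le\max_{i\in I}w_i+|B\cap I|\qquad\text{for every nonempty interval }I\subset[n].
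\end{equation}
\end{lemma}

\begin{proof}
For $a\in[n]$, stop the walk $X_a+\dots+X_j$ at the first $j\ge a$ at which it lies outside $(0,w_a]$, or at $j=n$ if there is none. Let $Z_a\ge-1$ be its final value, and put $B=\{a:Z_a>w_a\}$. Hoeffding's lemma gives $Ee^{\beta X_i}\le1$, so $Ee^{\beta Z_a}\le1$ by optional stopping. With $p=\pr(a\in B)$, this implies $pe^{\beta w_a}+(1-p)e^{-\beta}\le1$. Since $e^x-1\ge xe^{x/2}$ for $x\ge0$,
\[
p\le\frac{1-e^{-\beta}}{e^{\beta w_a}-e^{-\beta}}\le\frac{\beta}{e^{\beta w_a}-1}\le w_a^{-1}e^{-\beta w_a/2}.
\]

We prove \eqref{eq:walk} by induction on $|I|$, reading the maximum over an empty set as $0$. Let $a$ be the first element of $I$. If $a\in B$, delete $a$ and use $X_a\le1$. If a nonempty initial segment of $I$ has a nonpositive sum, delete that segment. In the remaining case the walk from $a$ stays positive throughout $I$ and $a\notin B$, so its sum over $I$ is at most $w_a$.
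\end{proof}

For an integer $u\ge1$, let $A_u$ be the moving average $(A_ux)_j=(x_j+\dots+x_{j+u-1})/u$. It commutes with $D$, and $(DA_ux)_j=(x_{j+u}-x_j)/u$. Hence
\begin{equation}\label{eq:avg}
(D^{(p)}A_u^px)_j=u^{-p}\sum_{q=0}^p(-1)^{p-q}\binom pq x_{j+qu}.
\end{equation}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $h_1,\dots,h_n\in[2r,n]$ satisfy $|h_{i+1}-h_i|\le1$. For all $\delta\in\R^n$, with $\delta_{n+1}=0$,
\[
\sum_{i=1}^nh_i^{1/2}|\delta_{i+1}-\delta_i|\le C_r\|\delta\|_h .
\]
\end{lemma}

\begin{proof}
We first show that for $x\in\R^\ell$ with $\ell>r$,
\begin{equation}\label{eq:local}
\|D^{(p)}x\|_\infty\le C_r\,\ell^{-p-1}\big(\|x\|_1+\ell^r\|\Dr x\|_1\big),\qquad 0\le p<r .
\end{equation}
Take $u=\lfloor\ell/r\rfloor\ge\ell/(2r)$. The number $(A_u^{p+1}D^{(p)}x)_1$ is defined because $(p+1)u\le\ell$. It is a weighted average of entries of $D^{(p)}x$, and by \eqref{eq:avg} its absolute value is at most $2^pu^{-p-1}\|x\|_1$. Any two entries of $D^{(p)}x$ differ by at most $\|D^{(p+1)}x\|_1$, so
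\[
\|D^{(p)}x\|_\infty\le2^pu^{-p-1}\|x\|_1+\|D^{(p+1)}x\|_1 .
\]
This gives \eqref{eq:local} for $p=r-1$. The other cases follow by downward induction, using $\|\cdot\|_1\le\ell\|\cdot\|_\infty$.

Now write $\|\delta\|_h=\sum_{j=1}^n e_j$, where $e_j=h_j^{-1/2}|\delta_j|+h_j^\alpha|(\Dr\delta)_j|$ and the second term is absent for $j>n-r$. The window $I_i=\{j\in[n]:|j-i|\le h_i/2\}$ has length $\ell$ with $r\le h_i/2<\ell\le2h_i$. On it, $h_i/2\le h_j\le3h_i/2$. So \eqref{eq:local}, applied to the restriction $x$ of $\delta$ to $I_i$, yields
\[
h_i^{1/2}\|D^{(p)}x\|_\infty\le C_r\sum_{j\in I_i}h_j^{-p}e_j,\qquad0\le p<r .
\]
The case $p=0$, $i=n$ bounds the last term $h_n^{1/2}|\delta_n|$. If $r=1$, the other terms already appear in $\|\delta\|_h$. If $r\ge2$, take $p=1$, note that $i+1\in I_i$ for $i<n$, and sum over $i<n$. An index $j$ belongs to $I_i$ only if $|i-j|\le h_j$, and hence to at most $3h_j$ windows. The sum is therefore at most $C_r\sum_je_j$.
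\end{proof}

\subsection{Proof of Proposition \ref{prop1}}

\begin{proof}
\textbf{Step 1: slicing the loss.} For $z>0$ put $J^\pm(z)=\{i\in[n]:\pm\delta_i>z\}$ and
\[
U_i^+(z)=1\{y_i\le\theta_i^*+z\}-\tau,\qquad U_i^-(z)=\tau-1\{y_i\le\theta_i^*-z\}.
\]
Integrating the derivative of $\rho_\tau$ gives
\[
\hat M(\delta)=\sum_\pm\int_0^\infty\sum_{i\in J^\pm(z)}U_i^\pm(z)\,dz .
\]
Let $X_i^\pm(z)=\f z/2-U_i^\pm(z)$. The functions $U_i^\pm$ are nondecreasing, and
\[
c_0\min\{|t|,t^2\}\le\int_0^{|t|}\frac{\f\,(z\wedge L)}2\,dz .
\]
Consequently,
\begin{equation}\label{eq:slice}
c_0\Delta^2(\delta)-\hat M(\delta)\le\sum_\pm\int_0^\infty\sum_{i\in J^\pm(z)}X_i^\pm(z\wedge L)\,dz .
\end{equation}

\textbf{Step 2: the good event.} Let $0<z\le L$. Assumption A gives $EX_i^\pm(z)\le-\f z/2$. It also forces $\f L\le\tau\wedge(1-\tau)$, so $|X_i^\pm(z)|\le1$. Apply Lemma~\ref{lem:walk} with $\beta=4\f z$ and $w_i=h_i^{1/2}$. This produces sets $B^\pm(z)$, which do not depend on $\delta$, with
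\[
\pr\{i\in B^\pm(z)\}\le w_i^{-1}e^{-2\f zw_i}.
\]
By Fubini's theorem, $W=\sum_\pm\int_0^L|B^\pm(z)|\,dz$ has mean at most $\sum_i1/(\f w_i^2)\le N/\f$. Next, using $e^{-x}\le1/x$ and $N\ge1$,
\[
\pr\{B^+(L)\cup B^-(L)\ne\emptyset\}\le\frac2{\f L}\sum_{i=1}^n\frac{e^{-\f Lw_i}}{w_i^2}\le\frac{2N}{\f L}(eN)^{-\f L\sqrt K}\le\frac\epsilon2
\]
for $K$ large. So with probability at least $1-\epsilon$, both sets $B^\pm(L)$ are empty and $W\le2N/(\f\epsilon)$. We work on this event.

\textbf{Step 3: summing over levels.} We have $w_i-w_{i+1}\le1/w_i$. Hence an interval $I$ with right endpoint $b$ satisfies $\max_{i\in I}w_i\le w_b+\sum_{i\in I}1/w_i$. Applying \eqref{eq:walk} to each maximal interval of $J=J^\pm(z)$ gives
\[
\sum_{i\in J}X_i^\pm(z\wedge L)\le\sum_{b\in J,\ b+1\notin J}w_b+\sum_{i\in J}\frac1{w_i}+|B^\pm(z\wedge L)| .
\]
Integrate over $z>0$ and add the two signs. An index $b$ occurs in the first sum only when the level $\pm z$ lies between $\delta_b$ and $\delta_{b+1}$, where $\delta_{n+1}=0$. An index $i$ occurs in the second sum for a set of levels of measure $|\delta_i|$. The last term vanishes for $z\ge L$. Thus \eqref{eq:slice} becomes
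\[
c_0\Delta^2(\delta)-\hat M(\delta)\le\sum_{b=1}^nh_b^{1/2}|\delta_{b+1}-\delta_b|+\sum_{i=1}^nh_i^{-1/2}|\delta_i|+W,
\]
and Lemma~\ref{lem:interp} finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{sec:B}

\subsection{Lemma Required for Proof of Proposition \ref{prop2}}

\begin{lemma}[Smoothed signs]\label{lem:signs}
If $\theta^*$ is $m$-separated and $2r\le u\le m$, then for all $\delta\in\R^n$,
\[
\sum_{j:\,d_j>u}|(\Dr\delta)_j|\le P(\delta)+C_ru^{-r}\sum_{i:\,d_i\le u}|\delta_i| .
\]
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, let $\chi_j=\eta_t$ if $|j-t|\le u/2$ for some knot $t$, and $\chi_j=0$ otherwise. Separation makes this unambiguous. Put $\ell=\lfloor u/(2r)\rfloor\ge u/(4r)$ and $\sigma=A_\ell^r\chi$. Then $\sigma_j$ is a weighted average of $\chi_j,\dots,\chi_{j+r(\ell-1)}$, and $r(\ell-1)\le u/2-r$. So $|\sigma_j|\le1$ for all $j$, $\sigma_t=\eta_t$ for $t\in S$, and $\sigma$ vanishes outside the intervals $[t-u+r,\,t+u/2]$, $t\in S$. By separation, these intervals lie in $[1,n-r]$.

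Write $a=\Dr\theta^*$ and $b=\Dr\delta$. For each $j\in[n-r]$,
\[
|a_j+b_j|-|a_j|\ge\sigma_jb_j+|b_j|\,1\{d_j>u\}.
\]
For $j\in S$ this is the subgradient inequality. For $j\notin S$ the left side is $|b_j|$, and $\sigma_j=0$ if $d_j>u$. Summing over $j$, and then summing by parts, we get
\[
\sum_{j:\,d_j>u}|b_j|\le P(\delta)-\sum_j\sigma_jb_j=P(\delta)-(-1)^r\sum_{i=1}^n(\Dr\sigma)_{i-r}\,\delta_i .
\]
The coefficient $(\Dr\sigma)_{i-r}$ involves only $\sigma_{i-r},\dots,\sigma_i$, so it vanishes unless $d_i\le u$. By \eqref{eq:avg}, its absolute value is at most $(2/\ell)^r\le(8r/u)^r$.
\end{proof}

\subsection{Proof of Proposition \ref{prop2}}

\begin{proof}
Write $b=\Dr\delta$. We claim that
\begin{equation}\label{eq:integrated}
\sum_j(h_j^\alpha-m_0^\alpha)|b_j|\le(m^\alpha-m_0^\alpha)P(\delta)+C_r\sum_ih_i^{-1/2}|\delta_i| .
\end{equation}
This is trivial if $m_0=m$. Otherwise, take $K\ge2r$, multiply the inequality of Lemma~\ref{lem:signs} by $\alpha u^{\alpha-1}$, and integrate over $m_0\le u\le m$. The claim follows because $\alpha-1-r=-3/2$ and
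\[
\int_{m_0}^m\alpha u^{\alpha-1}1\{u<d_j\}\,du=h_j^\alpha-m_0^\alpha,
\qquad
\int_{m_0}^mu^{-3/2}1\{u\ge d_i\}\,du\le2h_i^{-1/2}.
\]
The triangle inequality gives $\|b\|_1\le P(\delta)+2v^*$. Adding $m_0^\alpha$ times this to \eqref{eq:integrated}, we obtain
\[
\|\delta\|_h\le m^\alpha P(\delta)+2m_0^\alpha v^*+C_r\sum_ih_i^{-1/2}|\delta_i| .
\]
The bandwidths satisfy the hypotheses of Proposition~\ref{prop1}, since $d_i$ is $1$-Lipschitz in $i$ when $S$ is nonempty and $h_i$ is constant otherwise. So with probability at least $1-\epsilon$, for all $\delta$,
\[
c_0\Delta^2(\delta)\le\hat M(\delta)+C_1m^\alpha P(\delta)+C(m_0^\alpha v^*+N)+\sum_ig_i|\delta_i|,\qquad g_i=C_rh_i^{-1/2}.
\]
To absorb the last sum we use
\begin{equation}\label{eq:young}
g|t|\le\gamma\min\{|t|,t^2\}+\frac{g^2}{4\gamma}\qquad\text{for }0\le g\le\gamma,\ t\in\R .
\end{equation}
This is clear for $|t|\ge1$, and is the arithmetic--geometric mean inequality for $|t|\le1$. Since $h_i\ge K$, we have $g_i\le c_0/2$ for $K$ large. Then \eqref{eq:young} with $\gamma=c_0/2$ gives $\sum_ig_i|\delta_i|\le(c_0/2)\Delta^2(\delta)+CN$, which proves \eqref{eq:master}.
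\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm4}}\label{sec:C}

Let $\hat\delta$ be the error of the estimator in question. Comparing the estimator with $\theta^*$ gives
\[
\hat M(\hat\delta)\le0\ \text{ and }\ P(\hat\delta)\le Vn^{1-r}-v^*\quad\text{(CQTF)},
\qquad\quad
\hat M(\hat\delta)+\mu P(\hat\delta)\le0\quad\text{(PQTF)}.
\]
In each proof we insert these into \eqref{eq:master}.

\subsection{Proof of Theorem \ref{thm1}}

Put $v=Vn^{1-r}\ge v^*$. For any $m\in[K\log^2(en),n]$, take $m_0=m$ and $N=n/m$. Then
\[
\Delta^2(\hat\delta)\le C(m^\alpha v+n/m).
\]
The two terms are equal at $m_*=(n/v)^{2/(2r+1)}$, where $m_*=\infty$ if $v=0$. Moreover $n/m_*=n^{1/(2r+1)}V^{2/(2r+1)}$. Choose the point $m$ of the permitted range that is nearest to $m_*$. If $m=m_*$, the bound is $Cn/m_*$. If $m=n<m_*$, it is at most $C$. If $m=K\log^2(en)>m_*$, it is at most $C\{v(\log n)^{2r-1}+n/m_*\}$. Dividing by $n$ proves the theorem. \qed

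\subsection{Proof of Theorem \ref{thm2}}

Choose
\begin{equation}\label{eq:choice}
m=\frac{cn}{2k},\qquad N=\frac{5R}{c},\qquad m_0=K\log^2(eN).
\end{equation}
Suppose first that $m_0\le m$. By \eqref{eq:minlen}, $\theta^*$ is $m$-separated. Also $h_i\ge\max\{1,d_i\wedge m\}$, so
\[
\sum_{i=1}^n\frac1{h_i}\le\frac nm+s\Big(1+2\sum_{1\le d\le m}\frac1d\Big)\le\frac{2k}c+s(3+2\log m)\le N .
\]
Thus Proposition~\ref{prop2} applies. If instead $m_0>m$, we apply it with $m$ replaced by $m_0$. This is allowed because $m_0\le n$ for $n\ge n_0$, and $n/m_0\le2k/c\le N$. In both cases $\hat M(\hat\delta)\le0$ and $P(\hat\delta)\le0$, so
\[
\Delta^2(\hat\delta)\le C(N+m_0^\alpha v^*)\le C\{R+v^*\log^{2r-1}(eR)\}. \tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm3}}

Take $m_0=m=C_1^{-1/\alpha}n^{2r/(2r+1)}$ and $N=n/m$, which is allowed for $n\ge n_0$. Then $C_1m^\alpha=n^{r-1+1/(2r+1)}\le\mu$. Since $P\ge-v^*$,
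\begin{equation}\label{eq:pen}
\hat M(\hat\delta)+C_1m^\alpha P(\hat\delta)\le-(\mu-C_1m^\alpha)P(\hat\delta)\le\mu\max\{-P(\hat\delta),0\}\le\mu v^* .
\end{equation}
Hence $\Delta^2(\hat\delta)\le C(\mu v^*+n/m)\le C(\lambda V^*+n^{1/(2r+1)})$. \qed

\subsection{Proof of Theorem \ref{thm4}}

Use the choices \eqref{eq:choice}. The hypotheses ensure that $m_0\le m$ and $\mu\ge C_1m^\alpha$. So Proposition~\ref{prop2} applies as in the proof of Theorem~\ref{thm2}, and \eqref{eq:pen} holds. Together they give
\[
\frac{c_0}2\Delta^2(\hat\delta)\le\mu\max\{-P(\hat\delta),0\}+C\{R+v^*\log^{2r-1}(eR)\}.
\]
Bounding the first term by $\mu v^*$ proves the first assertion.

For the second, Lemma~\ref{lem:signs} with $u=m$ bounds the same term by $g\|\hat\delta\|_1$, where
\[
g=C_r\mu m^{-r}=C_r(2/c)^r\kappa\,(k/n)^{1/2}.
\]
The upper bound on $\kappa$ ensures that $g\le c_0/4$. By \eqref{eq:young} with $\gamma=c_0/4$,
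\[
g\|\hat\delta\|_1\le\frac{c_0}4\Delta^2(\hat\delta)+\frac{ng^2}{c_0}\le\frac{c_0}4\Delta^2(\hat\delta)+C\kappa^2k ,
\]
and rearranging completes the proof. \qed

\section{Comparison with the Original Statements}\label{sec:reading}

Nothing in this appendix is used in the proofs. It explains how we have read the statements of MPC.

\paragraph{Assumption A.} MPC state it as $|F_i(\theta_i^*+z)-F_i(\theta_i^*)|\ge\f|z|$ for $|z|\le L$, and their proofs use $F_i(\theta_i^*)=\tau$. These two conditions together imply ours. The first alone is not enough: an atom at $\theta_i^*$ satisfies it for $z<0$ even when the quantile is not unique.

\paragraph{Small $V$.} The bound printed in their Theorem 1 is $o(1/n)$ when $V=o(n^{-1/2})$. No such bound can hold, because the constraint leaves an additive constant free. For $r=1$ and $V=0$, for example, the estimator is a sample quantile while the printed bound is zero.

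\paragraph{Scaling of the penalty.} The tuning parameter in their Theorem 4 multiplies $\|\Dr\theta\|_1$, as the definition of the estimator in their proof shows. It is therefore our $\mu$.

\paragraph{Dependence on $V$.} Their proofs of Theorems 1 and 2 use a lemma that bounds the sup norm of $\delta$, after its polynomial part is projected out, by $C_r\|\Dr\delta\|_1$. For $r\ge2$ a factor $n^{r-1}$ is missing there, as $\delta_i=(i/n)^r$ shows. Our argument uses no such bound, and confirms the dependence on $V$ and $V^*$ that they state.

\paragraph{The first gap.} MPC describe their minimum length condition as identical to that of \citet{GLCS}, which is \eqref{eq:minlen}. The index range in their display omits the gap before the first knot. That gap must be included, as the following example shows.

Take $r=1$, $\tau=1/2$, $\theta^*=(0,0,1,\dots,1)$, $V=V^*=1$ and $n=q^3+2$. Let the errors $\xi_i=y_i-\theta_i^*$ be uniform on $[-1,1]$. With $u_i=\mathrm{sign}(\xi_i)/2$,
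\[
0\le\hat M(\delta)+u^\top\delta\le\sum_i|\delta_i|\,1\{|\xi_i|\le|\delta_i|\}.
\]
Split the last $q^3$ indices into $q$ equal blocks. On each block set $\theta_i=1\pm1/(4q)$, using the sign of the block sum of $u$, and set $\theta_1=\theta_2=\theta_3$. This $\theta$ is feasible. By the central limit theorem and Chebyshev's inequality,
\[
\hat M(\theta-\theta^*)\le-\big\{(32\pi)^{-1/2}-1/16+o_{\pr}(1)\big\}q .
\]
Hence $u^\top\hat\delta\ge q/30$ with probability tending to one. Also with probability tending to one, $|\sum_{i\in I}u_i|\le(2|I|\log n)^{1/2}$ for all intervals $I$. Summation by parts on blocks of length about $n^{1/2}$ then gives
\[
u^\top\hat\delta\le C(\log n)^{1/2}\big(n^{1/4}\|D\hat\delta\|_1+n^{-1/4}\|\hat\delta\|_1\big).
\]
Since $\|D\hat\delta\|_1\le2$ and $\|\hat\delta\|_1\le\Delta^2(\hat\delta)+\{n\Delta^2(\hat\delta)\}^{1/2}$, it follows that $\Delta^2(\hat\delta)\ge n^{1/6}/(C\log n)$. The fast rate would require $\Delta^2(\hat\delta)=O_{\pr}(\log n)$.

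\end{document}
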